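\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\ML}{\mathsf{MaxL}}
\newcommand{\X}{\bm{X}}

\begin{document}
\title{A Short Proof of the Capacity of Single-Server Weakly-Private
Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In weakly-private information retrieval (WPIR), a user lowers the cost of
downloading a file by letting the server learn a limited amount about which
file is wanted. Lin, Kumar, Rosnes, Graell i Amat, and Yaakobi determined the
single-server WPIR capacity under the mutual information (MI) and maximal
leakage (MaxL) metrics, using rate-distortion theory for the first and linear
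programming for the second. We give one elementary proof of both results,
valid for every number of files, file size, and leakage level. The download
cost and the leakage are both bounded in terms of the number of files that
could have produced the query. The converse then reduces to comparing a convex
function with one straight line, and downloading a random window of
consecutive files attains equality.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR), due to Chor \emph{et al.}~\cite{Chor},
lets a user fetch a file while hiding its index from the servers. Sun and
Jafar~\cite{SunJafar} found the best download rate for replicated servers.
With only one server, perfect privacy forces the user to download the whole
database~\cite{Chor}. Weakly-private information retrieval
(WPIR)~\cite{Lin19,Samy} reduces the cost by tolerating some leakage.

Lin \emph{et al.}~\cite{Lin21} found the exact single-server tradeoff for the
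mutual information (MI) and maximal leakage (MaxL) metrics. Their converse
first uses data processing to pass to schemes that download subsets of files.
For MI, it then invokes the dual lower bound on the rate-distortion function
and chooses suitable multipliers. For MaxL, it relaxes the problem to a linear
program and certifies a basic solution by computing relative costs in two
cases. We know of no other complete proof. Later, Yakimenka
\emph{et al.}~\cite{Yakimenka} allowed lossy retrieval and expressed the MaxL
tradeoff for infinite file size as an optimization problem, remarking that the
scheme of~\cite{Lin21} solves it at zero distortion. For multiple servers,
Anand \emph{et al.}~\cite{Anand} optimized the distribution of the number of
files involved in a query, within a particular class of schemes.

In this paper, we prove both capacity theorems of~\cite{Lin21} at once by
tracking a single integer: the number $N$ of indices that remain possible once
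the query is seen. With $K$ files, the download cost is at least $\E[N]$, the
MI is at least $\E[\log(K/N)]$, and the exponentiated MaxL is at least
$\E[K/N]$. Convexity of $\log(K/x)$ and $K/x$ finishes the converse. The proof
needs no reduction between schemes, data processing inequality,
rate-distortion theory, linear programming, or convexity of the metrics in the
query distribution.

The ingredients have precedents. That an answer must determine every file that
could have prompted it goes back to~\cite{Chor}, and it underlies the first
part of the converse in~\cite[Sec.~VI]{Lin21}; see also~\cite{Ye}. The MI
bound is the zero-error case of Fano's inequality for
lists~\cite[App.~3.E]{RaginskySason}. Piecewise linear bounds with corners at
uniform distributions are familiar from the study of entropy versus error
probability~\cite{FederMerhav}. Our scheme mixes two adjacent download sizes
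as in~\cite[Sec.~V]{Lin21}, but uses cyclic windows in place of all subsets. A
related idea, hiding a request in a bounding box, appears in~\cite{Wang}. Our
contribution is to show that these elementary facts suffice. No result of the
cited works is assumed below.

Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:char} gives
the bounds in terms of $N$. The capacity is stated in
Section~\ref{sec:results}. Achievability and the converse are proved in
Sections~\ref{sec:ach} and~\ref{sec:conv}, and Section~\ref{sec:concl}
contains closing remarks.

\section{Preliminaries and Problem Statement}
\label{sec:prelim}

\subsection{Notation}

We write $[a:b]\triangleq\{a,\ldots,b\}$ and $[a]\triangleq[1:a]$. Logarithms
are to base $2$. Entropy, MI, and expectation are denoted by $\HH$, $\II$,
and $\E$.

\subsection{System Model}

The model is that of~\cite{Lin21}. The server holds $K\geq2$ independent files
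$\X^{[K]}=(\X^{(1)},\ldots,\X^{(K)})$, each uniform on $\mathcal{X}^{\beta}$,
where $2\leq|\mathcal{X}|<\infty$ and $\beta$ is the file size. The requested
index $M$ is uniform on $[K]$.

\begin{definition}
A WPIR scheme is specified by:
\begin{itemize}
\item the user's private randomness $S$, with $(M,S)$ independent of the
files;
\item a discrete query $Q=\phi(M,S)$;
\item an answer $\bm{A}=\varphi(Q,\X^{[K]})$ consisting of $\beta L(Q)$
symbols from an alphabet of size $|\mathcal{X}|$.
\end{itemize}
The requested file must be perfectly retrievable:
\begin{equation}
\HH\bigl(\X^{(M)}\bigm|\bm{A},Q,M,S\bigr)=0. \label{eq:ret}
\end{equation}
\end{definition}

Throughout, $q$ ranges over the queries of positive probability.

\subsection{Metrics of Information Leakage}

The MI leakage and the MaxL~\cite{Issa} of a scheme are
\begin{align*}
\rho^{(\MI)}&\triangleq\II(M;Q),\\
\rho^{(\ML)}&\triangleq\log\sum_{q}\max_{m\in[K]}P_{Q|M}(q|m).
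\end{align*}
Both lie in $[0,\log K]$. The superscript $(\cdot)$ stands for either metric.

\subsection{Download Cost and Capacity}

The download cost of a scheme is $D\triangleq\E[L(Q)]$. For a given $\beta$,
the download-leakage function $D^{(\cdot)}(\varrho)$ is the infimum of $D$
over all schemes with $\rho^{(\cdot)}\leq\varrho$. The capacity
$C^{(\cdot)}(\varrho)$ is the supremum of $1/D^{(\cdot)}(\varrho)$
over~$\beta$.

\section{Bounds on the Download Cost and the Leakage}
\label{sec:char}

Call $m$ a \emph{candidate} for $q$ if $P_{Q|M}(q|m)>0$. Let $N(q)\in[K]$ be
the number of candidates for $q$, and put $N\triangleq N(Q)$.

\begin{lemma}
\label{lem:N}
Every WPIR scheme satisfies
\begin{align}
D&\geq\E[N], \label{eq:D}\\
\rho^{(\MI)}&\geq\E[\log(K/N)], \label{eq:MI}\\
2^{\rho^{(\ML)}}&\geq\E[K/N]. \label{eq:ML}
\end{align}
Equality holds in \eqref{eq:MI} and \eqref{eq:ML} if, given any query, all its
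candidates are equally likely.
\end{lemma}

\begin{IEEEproof}
Let $\bm{A}_q\triangleq\varphi(q,\X^{[K]})$. The files are independent of
$(M,S,Q)$, so \eqref{eq:ret} reads
\begin{equation*}
\sum_{m,q}P_{M,Q}(m,q)\,\HH\bigl(\X^{(m)}\bigm|\bm{A}_q\bigr)=0.
\end{equation*}
Hence $\bm{A}_q$ determines $\X^{(m)}$ for every candidate $m$ for $q$. These
files jointly take $|\mathcal{X}|^{\beta N(q)}$ values, while $\bm{A}_q$ takes
at most $|\mathcal{X}|^{\beta L(q)}$. Thus $L(q)\geq N(q)$, which
gives~\eqref{eq:D}.

Next, since $M$ is uniform,
\begin{align*}
\rho^{(\MI)}&=\sum_q P_Q(q)\bigl(\log K-\HH(M\mid Q=q)\bigr),\\
2^{\rho^{(\ML)}}&=\sum_q P_Q(q)\,K\max_m P_{M|Q}(m|q).
\end{align*}
The distribution $P_{M|Q}(\cdot|q)$ is supported on $N(q)$ points. Its entropy
is therefore at most $\log N(q)$ and its largest mass is at least $1/N(q)$,
with equality in both if it is uniform on those points.
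\end{IEEEproof}

To handle the two metrics together, set
\begin{equation*}
\begin{array}{lll}
f(t)\triangleq t, & g(x)\triangleq\log(K/x) & \text{for MI},\\[1mm]
f(t)\triangleq 2^t, & g(x)\triangleq K/x & \text{for MaxL}.
\end{array}
\end{equation*}
In both cases $f$ is strictly increasing, $g$ is strictly decreasing and
convex on $(0,\infty)$, and \eqref{eq:MI}--\eqref{eq:ML} become
\begin{equation}
f\bigl(\rho^{(\cdot)}\bigr)\geq\E[g(N)]. \label{eq:both}
\end{equation}

\section{Results}
\label{sec:results}

The following theorem combines Theorems~2 and~3 of~\cite{Lin21}, which are
written there in terms of $\bar\varrho=\varrho/\log K$.

\begin{theorem}[Lin \emph{et al.}~\cite{Lin21}]
\label{thm:main}
Let $w\in[2:K]$ and $\log\frac{K}{w}\leq\varrho\leq\log\frac{K}{w-1}$. For
every file size $\beta$,
\begin{align*}
D^{(\MI)}(\varrho)&=w-\frac{\varrho-\log\frac{K}{w}}{\log\frac{w}{w-1}},\\[1mm]
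D^{(\ML)}(\varrho)&=w-\frac{2^{\varrho}-\frac{K}{w}}{\frac{K}{w-1}-\frac{K}{w}},
\end{align*}
and both values are attained. In particular, the capacity
$C^{(\cdot)}(\varrho)$ is the reciprocal of the corresponding expression.
\end{theorem}

As $w$ varies, the intervals cover the whole range $[0,\log K]$. For the
proof, fix $w$, $\varrho$, $\beta$, and one of the metrics, and let
$\Delta\triangleq g(w-1)-g(w)>0$. The hypothesis says that
$g(w)\leq f(\varrho)\leq g(w-1)$, so
\begin{equation}
f(\varrho)=g(w)+\lambda\Delta\quad\text{for some }\lambda\in[0,1].
\label{eq:lambda}
\end{equation}
Solving for $\lambda$ gives the fraction in the theorem. We must therefore
show that the least download cost is $w-\lambda$.

\section{Achievability}
\label{sec:ach}

\subsection{Motivating Example: $K=5$ Files}

Place the five files on a circle. The user asks for the desired file together
with one of its two neighbors, chosen by a fair coin. The server sees an
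adjacent pair whose members are equally likely to be the desired one. The
download cost is $2$, and by Lemma~\ref{lem:N} both leakages equal
$\log\frac52$.

\subsection{Arbitrary Number of Files $K$}

File indices are read modulo $K$.

\subsubsection{Query Generation}
Independently of $M$, the user draws a window length $W$, equal to $w-1$ with
probability $\lambda$ and to $w$ otherwise, and then an offset $U$ uniform on
$[0:W-1]$. Thus $S=(W,U)$. The query is $Q=(M-U,\,W)$.

\subsubsection{Answer Construction}
On query $(j,n)$, the server sends the $n$ files
$\X^{(j)},\ldots,\X^{(j+n-1)}$. The requested file is in position $U+1$, so
\eqref{eq:ret} holds.

\subsubsection{Download Cost and Information Leakage}
The cost is $D=\E[W]=w-\lambda$. The probability $P_{Q|M}((j,n)|m)$ equals
$\Pr[W=n]/n$ for each of the $n$ indices $m$ in the window, and is zero for
all other $m$. Hence $N=W$, and the candidates for each query are equally
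likely. By the equality case of Lemma~\ref{lem:N},
\begin{equation*}
f\bigl(\rho^{(\cdot)}\bigr)=\E[g(W)]=g(w)+\lambda\Delta=f(\varrho),
\end{equation*}
so the leakage is exactly $\varrho$.\hfill\IEEEQED

\begin{remark}
This scheme uses at most $2K$ different queries. For $0<\lambda<1$, the scheme
of~\cite[Sec.~V]{Lin21} uses $\binom{K}{w-1}+\binom{K}{w}$.
\end{remark}

\section{Converse of Theorem~\ref{thm:main}}
\label{sec:conv}

The line $x\mapsto g(w)+(w-x)\Delta$ meets $g$ at $x=w-1$ and at $x=w$. Being
convex, $g$ lies on or above this line outside the open interval $(w-1,w)$.
That interval contains no integer, so
\begin{equation}
g(n)\geq g(w)+(w-n)\Delta\quad\text{for all }n\in[K]. \label{eq:chord}
\end{equation}
Now take any scheme with $\rho^{(\cdot)}\leq\varrho$. Then
\begin{align*}
g(w)+\lambda\Delta
&\overset{(a)}{\geq}f\bigl(\rho^{(\cdot)}\bigr)
\overset{(b)}{\geq}\E[g(N)]\\
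&\overset{(c)}{\geq}g(w)+\bigl(w-\E[N]\bigr)\Delta,
\end{align*}
where $(a)$ uses \eqref{eq:lambda} and the monotonicity of $f$, $(b)$ is
\eqref{eq:both}, and $(c)$ averages \eqref{eq:chord}. Since $\Delta>0$, we get
$\E[N]\geq w-\lambda$, and \eqref{eq:D} yields $D\geq w-\lambda$. Together
with Section~\ref{sec:ach}, this proves
Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Conclusion}
\label{sec:concl}

We derived the single-server WPIR capacity for the MI and MaxL metrics from
one count, the number of candidates for a query. The two metrics differ only
in the convex function $g$, and the corners of the tradeoff arise because the
count is an integer.

If the requested index is not uniform, \eqref{eq:D} still holds, as does
\eqref{eq:MI} with $\HH(M)$ in place of $\log K$. However, the candidates in a
window need no longer be equally likely, so that setting calls for a further
argument.

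\end{document}
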